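\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\distr}{\mathcal{D}}
\newcommand{\ver}{\mathcal{V}}
\newcommand{\vis}{\mathrm{vis}}
\newcommand{\red}{\mathsf{r}}
\newcommand{\nor}{\mathbf{n}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the sub-Riemannian Santal\'o formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note we give a short proof of the reduced sub-Riemannian Santal\'o formulas of Prandi, Rizzi and Seri. Instead of stopping geodesics when they leave the domain, we damp them by a large potential outside it. The formulas then follow from the divergence theorem for smooth vector fields and dominated convergence. Characteristic points, corners and geodesics tangent to the boundary need no separate analysis, and the boundary may be just piecewise $C^1$, or Lipschitz.
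\end{abstract}

\maketitle

\section{Introduction and results}

On a compact Riemannian manifold with boundary, Santal\'o's formula \cite{Chavel,Santalo} computes an integral against the Liouville measure in two stages: first along each geodesic that enters through the boundary, and then over all such geodesics. It is the basis of Croke's isoperimetric and eigenvalue estimates \cite{Croke}.

Sub-Riemannian versions are due to Pansu \cite{Pansu} for the Heisenberg group and to Montefalcone \cite{Montefalcone} for Carnot groups. The general formula was obtained by Prandi, Rizzi and Seri \cite{PRS}, who deduced from it Hardy inequalities and sharp isoperimetric and spectral bounds. Our purpose is to give a simpler proof of their main theorem.

\subsection{Setting and examples}

Let $(N,\distr,g)$ be a connected sub-Riemannian manifold without boundary, of dimension $n$ and rank $k$. Let $M\subset N$ be a compact domain whose boundary is piecewise $C^1$ or Lipschitz (see Section~\ref{s:boundary}). We fix a smooth volume or density $\omega$ on $M$, which is the Riemannian one if $k=n$. We write $\nor$ for the inner horizontal unit normal, and $\sigma$ for the positive measure induced on $\partial M$ by $\iota_\nor\omega$.

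Let $H$ be the sub-Riemannian Hamiltonian, $\phi_t$ its flow on $\pi:T^*N\to N$, and $\gamma_\lambda(t)=\pi(\phi_t(\lambda))$. Given a splitting $TM=\distr\oplus\ver$, the annihilator $T^*M^\red$ of $\ver$ carries a reduced Liouville volume $\Theta^\red$. The hypotheses of \cite{PRS} are:
\begin{itemize}
\item[(\textbf{H1})] an orbit of $\phi_t$ starting in $T^*M^\red$ stays there as long as its projection stays in $M$;
\item[(\textbf{H2})] $\mathcal L_{\vec H}\Theta^\red=0$.
\end{itemize}
Examples include Riemannian manifolds, Carnot groups and totally geodesic Riemannian foliations \cite[Sec.~5]{PRS}. The compact sphere bundle $U^*M^\red=T^*M^\red\cap\{2H=1\}$ inherits a measure $\mu^\red$, and its fibers inherit measures $\eta^\red_q$. All of these are written out in Section~\ref{s:measures}.

\subsection{Sub-Riemannian Santal\'o formulas}

For $\lambda\in U^*M^\red$, the \emph{exit length} and its optimal counterpart are
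\[
\ell(\lambda)=\sup\{t\ge0\mid\gamma_\lambda([0,t])\subset M\},\qquad
\tilde\ell(\lambda)=\sup\{t\le\ell(\lambda)\mid\gamma_\lambda|_{[0,t]}\text{ is minimizing}\}.
\]
Thus a geodesic may touch $\partial M$, or run along it, before it exits. Following \cite[Sec.~4.2]{PRS}, the \emph{inward}, \emph{visible} and \emph{optimally visible} sets are
\begin{align*}
U^+\partial M^\red&=\{\lambda\in U^*M^\red|_{\partial M}\mid\langle\lambda,\nor\rangle>0\},\\
U^\vis M^\red&=\{\lambda\in U^*M^\red\mid\ell(-\lambda)<+\infty\},\\
\tilde U^\vis M^\red&=\{\lambda\in U^\vis M^\red\mid\tilde\ell(-\lambda)=\ell(-\lambda)\}.
\end{align*}

\begin{theorem}[Reduced Santal\'o formulas]\label{t:main}
Assume \textup{(\textbf{H1})} and \textup{(\textbf{H2})}. Then $U^\vis M^\red$ is open in $U^*M^\red$, and $\tilde U^\vis M^\red$ is Borel. If $F:U^*M^\red\to\R$ is measurable, then
\begin{align}
\int_{U^\vis M^\red}F\,\mu^\red&=\int_{\partial M}\left[\int_{U^+_q\partial M^\red}\left(\int_0^{\ell(\lambda)}F(\phi_t(\lambda))\,dt\right)\langle\lambda,\nor_q\rangle\,\eta^\red_q(\lambda)\right]\sigma(q),\label{eq:main}\\
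\int_{\tilde U^\vis M^\red}F\,\mu^\red&=\int_{\partial M}\left[\int_{U^+_q\partial M^\red}\left(\int_0^{\tilde\ell(\lambda)}F(\phi_t(\lambda))\,dt\right)\langle\lambda,\nor_q\rangle\,\eta^\red_q(\lambda)\right]\sigma(q),\label{eq:optimal}
\end{align}
whenever the integral on the left is defined, in particular for all $F\ge0$.
\end{theorem}

\begin{rmk}
For piecewise $C^{1,1}$ boundaries this is \cite[Thm.~1]{PRS}. Below that regularity the set of characteristic points can have positive area \cite{Balogh}, and the Lipschitz version in \cite[Sec.~4.2]{PRS} removes from the left hand side the geodesics issuing from such points. Theorem~\ref{t:main} shows that nothing has to be removed.
\end{rmk}

\subsection{Remark on the method}

Formally, $h(\lambda)=\int_0^{\ell(\lambda)}F(\phi_t(\lambda))\,dt$ solves $\vec Hh=-F$, and \eqref{eq:main} is the divergence theorem for $h\vec H$. The obstacle is that $\ell$, and with it $h$, is in general discontinuous. To avoid it, take a smooth function $a\ge0$ on $N$ whose zero set is exactly $M$; every closed set has one \cite[Thm.~2.29]{Lee}. The integral of $a$ along $\gamma_\lambda|_{[0,t]}$ vanishes if and only if $t\le\ell(\lambda)$. Hence
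\begin{equation}\label{eq:key}
\lim_{j\to\infty}\exp\left(-j\int_0^ta(\gamma_\lambda(s))\,ds\right)=\mathbf 1_{\{t\le\ell(\lambda)\}}
\end{equation}
for \emph{every} $t\ge0$ and \emph{every} $\lambda\in U^*M^\red$. The weights on the left are smooth, and over $M$ they solve the transport equation exactly. We can therefore integrate by parts first, with no error term, and let $j\to\infty$ afterwards.

\subsection{Afterwords and related work}

The proof in \cite{PRS} uses $(t,\lambda)\mapsto\phi_t(\lambda)$ as a change of variables. On that route one computes the pull-back of the Liouville measure, and one needs the geodesics entering transversally to fill the visible set up to a null set. This is where \cite{PRS} uses that characteristic points are negligible, a fact proved there from the coarea formula, the $C^{1,1}$ regularity and the bracket-generating condition.

Applying Stokes' theorem to $h$ is a known alternative in the Riemannian case; see Palamodov \cite[Thm.~17]{Palamodov} for non-trapping manifolds with strictly convex boundary. The argument closest to ours is that of Guillarmou, Mazzucchelli and Tzou \cite[Secs.~2.4 and 3.1]{GMT}, for smooth non-convex boundaries and a negligible trapped set. They discard the geodesics tangent to the boundary by Sard's theorem, show that the exit time is smooth elsewhere by the implicit function theorem, and conclude by Green's formula and density. We keep their last two steps, and \eqref{eq:key} replaces the first two. We also mention the formula of Arlotti, Banasiak and Lods \cite[Sec.~2.2]{ABL} for general measure-preserving flows, in which the boundary measure is constructed abstractly from the flow.

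Recovering a boundary condition from a large exterior potential is a classical device: see Bardos and Rauch \cite{BR} for first order systems, and Arendt and Batty \cite{AB} for absorption semigroups. The weight in \eqref{eq:key} is that of the Feynman--Kac formula and of the attenuated ray transform. What we add is its use to prove Santal\'o's formula, for which we know of no precedent.

\subsection{Structure of the paper}

Section~\ref{s:srg} fixes the notation, and Section~\ref{s:prelim} writes the divergence theorem on the sphere bundle. Theorem~\ref{t:main} is proved in Section~\ref{s:proof}. No result of \cite{PRS} is used in the proof.

\section{Sub-Riemannian geometry}\label{s:srg}

\subsection{The geodesic flow}

We refer to \cite{ABB} for the basic notions. The sub-Riemannian distance $\mathsf d$ is continuous, by the Chow--Rashevskii theorem. If $X_1,\dots,X_k$ is a local orthonormal frame of $\distr$ and $u_i(\lambda)=\langle\lambda,X_i\rangle$, then
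\[
H=\frac12\sum_{i=1}^ku_i^2,\qquad\pi_*\vec H=\sum_{i=1}^ku_iX_i.
\]
The flow preserves $H$ and, as $H$ is even on the fibers, the geodesic with initial covector $-\phi_t(\lambda)$ is $s\mapsto\gamma_\lambda(t-s)$. Together with (\textbf{H1}) this gives, for $\lambda\in U^*M^\red$,
\begin{equation}\label{eq:back}
\phi_t(\lambda)\in U^*M^\red\quad\text{and}\quad\ell(-\phi_t(\lambda))=t+\ell(-\lambda),\qquad 0\le t\le\ell(\lambda).
\end{equation}
Multiplying $\vec H$ by a compactly supported smooth function equal to $1$ near $U^*M^\red$ changes neither $\ell$ nor these orbit segments. We do so, and from now on $\phi_t$ is defined on $T^*N$ for all times.

\subsection{The reduced measures}\label{s:measures}

Extend $g$ to a Riemannian metric with volume $\omega$ for which $\ver\perp\distr$. Let $Z_1,\dots,Z_{n-k}$ be a local orthonormal frame of $\ver$, and $v_i(\lambda)=\langle\lambda,Z_i\rangle$. We regard all volumes as positive densities. Since the frame $(X,Z)$ has unit volume, the Liouville volume is $\Theta=du\,dv\,\omega$. By definition, $\Theta^\red$ is its contraction with $\partial_{v_1},\dots,\partial_{v_{n-k}}$ along $T^*M^\red=\{v=0\}$. In polar coordinates $u=r\theta$, with $d\theta$ the round measure of $\mathbb S^{k-1}$, it reads
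\[
\Theta^\red=du\,\omega=r^{k-1}dr\,d\theta\,\omega.
\]
Contracting with the Euler field $r\partial_r$ along $U^*M^\red=\{r=1\}$ defines
\[
\mu^\red=d\theta\,\omega,\qquad\eta^\red_q=d\theta.
\]

\section{Preliminary constructions}\label{s:prelim}

\subsection{Assumptions on the boundary}\label{s:boundary}

We call $\partial M$ \emph{piecewise $C^1$} if it has finite $(n-1)$-dimensional Hausdorff measure $dS$ and, off a closed $dS$-null set, it is a $C^1$ hypersurface with $M$ on one side. We call it \emph{Lipschitz} if $M$ is locally the epigraph of a Lipschitz function. In both cases the inner unit conormal $\nu$ exists almost everywhere, and the divergence theorem
\[
\int_M\dive_\omega(Y)\,\omega=-\int_{\partial M}\langle\nu,Y\rangle\,dS
\]
holds for smooth vector fields $Y$; see \cite[Sec.~9.3]{Maggi} and \cite[Sec.~5.8]{EG}.

The horizontal normal $\nor_q$ is the inward unit vector of $\distr_q$ orthogonal to $\distr_q\cap T_q\partial M$. It is set to zero if $q$ is characteristic, that is $\distr_q\subseteq T_q\partial M$, or if $\nu_q$ is undefined. Thus $\sigma=\langle\nu,\nor\rangle\,dS$. If $Y$ is horizontal, then $Y-g(Y,\nor)\nor$ is tangent to $\partial M$, also at characteristic points, and the divergence theorem becomes
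\begin{equation}\label{eq:div}
\int_M\dive_\omega(Y)\,\omega=-\int_{\partial M}g(Y,\nor)\,\sigma.
\end{equation}
Moreover $g(\dot\gamma_\lambda(0),\nor)=\langle\lambda,\nor\rangle$, and a curve with strictly outward velocity leaves $M$ at once. Hence
\begin{equation}\label{eq:out}
\langle\lambda,\nor\rangle<0\quad\Longrightarrow\quad\ell(\lambda)=0.
\end{equation}

\subsection{Integration by parts}

Let $\beta=\langle\lambda,\nor_q\rangle\,\eta^\red_q(\lambda)\,\sigma(q)$. This is a finite signed measure on $B=U^*M^\red|_{\partial M}$.

\begin{lemma}[Green's formula]\label{l:green}
For every $h\in C^\infty(T^*N)$,
\[
\int_{U^*M^\red}(\vec Hh)\,\mu^\red=-\int_Bh\,\beta.
\]
\end{lemma}

\begin{proof}
By a partition of unity on the base, we may work in the coordinates of Section~\ref{s:measures}. By (\textbf{H1}), $\vec H$ is tangent to $T^*M^\red$. It preserves $r=\sqrt{2H}$, so its divergence for $\mu^\red$ is the restriction to $\{r=1\}$ of its divergence for $\Theta^\red=r^{k-1}dr\,\mu^\red$, which vanishes by (\textbf{H2}). On $\{r=1\}$ write $\vec H=Y+W$, where $Y=\sum_i\theta_iX_i$ and $W$ is tangent to the spheres. Then
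\[
\vec Hh=\dive_{\mu^\red}(h\vec H)=\dive_\omega(hY)+\dive_{d\theta}(hW).
\]
The last term has zero integral on each sphere. To the other we apply \eqref{eq:div} for fixed $\theta$, noting that $g(Y,\nor)=\langle\lambda,\nor\rangle$, and then integrate in $\theta$.
\end{proof}

\section{Santal\'o formula}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $M$ is closed, so are the sets $\{\ell\ge t\}$. Hence $\ell$ is upper semicontinuous, and $K=U^*M^\red\setminus U^\vis M^\red$ is closed. The set $\tilde U^\vis M^\red$ is Borel, as it is cut out of $U^\vis M^\red$ by the equation $\mathsf d\big(\pi(\lambda),\gamma_{-\lambda}(\ell(-\lambda))\big)=\ell(-\lambda)$.

\smallskip
\emph{Step 1: smooth functions.} Let $F\in C_c^\infty(T^*N\setminus K)$. On the compact set $\supp F\cap U^*M^\red$ the function $\lambda\mapsto\ell(-\lambda)$ is finite and upper semicontinuous, hence smaller than some $T>0$. By \eqref{eq:back}, for $\lambda\in U^*M^\red$,
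\begin{equation}\label{eq:late}
F(\phi_t(\lambda))=0\qquad\text{if }T\le t\le\ell(\lambda).
\end{equation}
With $a$ as in \eqref{eq:key}, define smooth functions on $\R\times T^*N$ by
\[
f_j(t,\lambda)=F(\phi_t(\lambda))\exp\left(-j\int_0^ta(\gamma_\lambda(s))\,ds\right).
\]
The group law of the flow gives $f_j(t+\tau,\lambda)=f_j(t,\phi_\tau(\lambda))\exp\big(-j\int_0^\tau a(\gamma_\lambda(s))\,ds\big)$. Differentiating at $\tau=0$ we find
\[
\partial_tf_j=\vec Hf_j-j\,(a\circ\pi)f_j,
\]
and the last term vanishes over $M$. Lemma~\ref{l:green} with $h=\int_0^Tf_j\,dt$ therefore yields
\[
\int_{U^*M^\red}\big(F-f_j(T,\cdot)\big)\,\mu^\red=\int_B\left(\int_0^Tf_j(t,\lambda)\,dt\right)\beta(\lambda).
\]
On $[0,T]\times U^*M^\red$ we have $|f_j|\le\max|F|$, and $f_j(t,\lambda)\to F(\phi_t(\lambda))\mathbf 1_{\{t\le\ell(\lambda)\}}$ at every point, by \eqref{eq:key}. By dominated convergence and \eqref{eq:late},
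\[
\int_{U^*M^\red}F\,\mu^\red=\int_B\left(\int_0^{\ell(\lambda)}F(\phi_t(\lambda))\,dt\right)\beta(\lambda).
\]
Where $\langle\lambda,\nor\rangle=0$ the measure $\beta$ vanishes, and where $\langle\lambda,\nor\rangle<0$ the inner integral vanishes, by \eqref{eq:out}. This proves \eqref{eq:main} for such $F$.

\smallskip
\emph{Step 2: measurable functions.} By \eqref{eq:back} and \eqref{eq:out},
\begin{equation}\label{eq:age}
\ell(-\phi_t(\lambda))=t\qquad\text{for }\lambda\in U^+\partial M^\red,\quad 0\le t\le\ell(\lambda).
\end{equation}
These pairs $(t,\lambda)$ form a Borel set on which $dt\,\beta$ is a positive measure. The right hand side of \eqref{eq:main} is the integral of $F$ against its push-forward $m$ under $(t,\lambda)\mapsto\phi_t(\lambda)$, and $m(K)=0$ by \eqref{eq:age}. By Step~1 and monotone convergence, $m$ agrees with the finite measure $\mu^\red$ on the open subsets of $T^*N\setminus K$, hence on its Borel subsets. So $m$ is the restriction of $\mu^\red$ to $U^\vis M^\red$, which is \eqref{eq:main} for Borel $F$. A Lebesgue measurable $F$ agrees with a Borel function off a Borel null set, whose preimage is then null for $dt\,\beta$, so \eqref{eq:main} holds for it too.

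\smallskip
\emph{Step 3: the optimal formula.} For $(t,\lambda)$ as in \eqref{eq:age}, the geodesic of $-\phi_t(\lambda)$ up to its exit is $\gamma_\lambda|_{[0,t]}$ run backwards. Thus $\phi_t(\lambda)\in\tilde U^\vis M^\red$ if and only if $\gamma_\lambda|_{[0,t]}$ is minimizing, that is, $t\le\tilde\ell(\lambda)$. Hence \eqref{eq:optimal} is \eqref{eq:main} applied to $F\,\mathbf 1_{\tilde U^\vis M^\red}$.
\end{proof}

\begin{rmk}
The bracket-generating condition entered only through the continuity of $\mathsf d$, so \eqref{eq:main} holds without it.
\end{rmk}

\begin{rmk}[The unreduced formulas]
The same proof gives the formulas on the whole unit cotangent bundle $U^*M$ \cite[Sec.~4.2]{PRS}, with Liouville's theorem in place of (\textbf{H1}) and (\textbf{H2}). The fibers are now $\mathbb S^{k-1}\times\R^{n-k}$, with measure $d\theta\,dv$, and Lemma~\ref{l:green} holds for compactly supported $h$. To make the flow complete, replace $H$ by $\rho^2H$, where $\rho\in C_c^\infty(N)$ equals $1$ near $M$. Indeed the $\rho u_i$ are then bounded along each orbit, so the base point has bounded speed and the derivative of the covector grows at most linearly in the covector. For $t\in[0,T]$, all the $f_j(t,\cdot)$ are supported in the compact set $\bigcup_{0\le s\le T}\phi_{-s}(\supp F)$, so Step~1 applies. In Step~2 one compares the two measures inside relatively compact open sets, and Step~3 is unchanged.
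\end{rmk}

\end{document}
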